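\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Bell inequalities and noisy fermionic states]{Antisymmetric tensors, Bell inequalities, and noisy fermionic states}
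\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A state of two fermionic systems is Bell local if the statistics of all parity preserving local measurements can be reproduced with shared randomness. We study how much noise it takes to make a state Bell local. Our tools are Yang's bound on pair correlations of fermions, the contraction principle for Rademacher averages, and an explicit Bell inequality built on the sign of a permutation.

The main result is a criterion that involves two-point functions only. If $u_1,\dots,u_N$ and $v_1,\dots,v_N$ are Majorana operators of the two systems, then every Bell local state $\omega$ satisfies $\sum_j \omega(iu_jv_j)\le 8N^{7/8}$. Thus arbitrarily weak correlations lead to arbitrarily large Bell violations, provided that there are enough of them.

It follows that every entangled fermionic Gaussian state has a tensor power that violates a Bell inequality, without any filtering. The same holds for every even state that is not invariant under the local parity, and hence for an open dense set of even states. The number of copies is polynomial in the inverse strength of the correlation.

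We also show that no temperature makes fermionic lattice systems Bell local uniformly in their size. For example, in dimension at least two, every translation invariant equilibrium state of the Hubbard model has unbounded Bell violations across a hyperplane, at every finite positive temperature. This is in contrast with quantum spin systems, which are separable above a fixed temperature.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues a line of work by Navascu\'es and V\'ertesi \cite{NV}, Palazuelos \cite{Pal} and others on the nonlocality of many copies of a quantum state. It has been known since the work of Werner \cite{Wer} and Barrett \cite{Bar} that an entangled state may satisfy all Bell inequalities. Palazuelos found that a tensor power of such a state can nevertheless violate one. Cavalcanti, Ac\'in, Brunner and V\'ertesi \cite{CABV} extended this to all states that are useful for teleportation, and it is an open problem whether it extends to all entangled states. Entanglement itself is fragile: Bakshi, Liu, Moitra and Tang \cite{BLMT} proved that Gibbs states of local spin Hamiltonians are separable, and so Bell local, above a temperature that does not depend on the size of the system.

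We shall be concerned with the following fermionic forms of these two questions.

\begin{problem}\label{prob:copies}
Determine which states of two fermionic systems have a tensor power that violates a Bell inequality. In particular, does every entangled Gaussian state have one?
\end{problem}

\begin{problem}\label{prob:thermal}
Given a local interaction for lattice fermions, is there a temperature, independent of the size of the system, above which the equilibrium states are Bell local?
\end{problem}

Earlier results point in both directions. A mixture of products of even states cannot correlate an odd operator on one side with an odd operator on the other \cite{BCW}, so in this sense fermionic entanglement survives at all temperatures; see \cite{PW}. On the other hand, odd operators are not observable, and at high temperature fermionic Gibbs states are mixtures of Gaussian states \cite{RCTJ}. Bell violations for fermions were obtained by Summers and Werner \cite{SW} for free fields in touching regions, by Campbell, Hoban and Eisert \cite{CHE} for perfectly correlated Majorana pairs, and by Dasenbrook et al.\ \cite{Das} for two copies of a split electron. These constructions use strongly correlated modes. Our aim is to dispense with that requirement.

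In Section \ref{sec:game} we prove that if $u_1,\dots,u_N$ and $v_1,\dots,v_N$ are Majorana operators belonging to the two parties, then for every state $\omega$,
\begin{equation}\label{eq:main}
\omega \text{ is Bell local} \quad\Longrightarrow\quad \sum_{j=1}^N \omega(iu_jv_j)\le 8N^{7/8}.
\end{equation}
Moreover, if the bound is exceeded by a factor $\lambda>1$, then an explicit Bell inequality is violated by a factor of at least $\lambda^{2\sqrt N/5}$ (see Theorem \ref{thm:main}). Nothing is assumed about the higher correlations of $\omega$.

The reason behind \eqref{eq:main} is a comparison of two rates of decay. Alice measures the parities of many pairs of her Majorana operators. Bob is given the union of $k$ of these pairs, but not the pairing, and he must predict the product of the $k$ outcomes up to the sign of the pairing. If the average of the numbers $\omega(iu_jv_j)$ is $\ep$, noise reduces the quantum bias to about $\ep^{2k}$. Classical players suffer from cancellation among the $(2k-1)!!$ possible pairings, and their bias is at most $(4e/k)^{k/2}$. For every $\ep>0$, the classical bias is eventually the smaller one.

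The classical bound is an estimate for a random subtensor of an antisymmetric tensor, which we prove in Section \ref{sec:tensors}. The sampling theorem of Alon, Fernandez de la Vega, Kannan and Karpinski \cite{AFKK} for general tensors has an additive error, and at the accuracy required here it would call for an exponentially large sample. Instead we follow the approach of Rudelson and Vershynin \cite{RV} to random submatrices, by symmetrization and contraction. The new point is that the error term is again an antisymmetric tensor. Yang's inequality \cite{Yang} can therefore be applied at every step of a recursion, and a sample of polynomial size suffices.

Section \ref{sec:powers} is devoted to Problem \ref{prob:copies}. We show that an even state with an odd correlation of size $\ep>0$ becomes nonlocal once there are more than $(8/\ep)^8$ copies. For a Gaussian state $\omega$ this gives a complete answer (Corollary \ref{cor:gaussian}):
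\[
\omega \text{ is entangled} \quad\Longleftrightarrow\quad \omega^{\otimes N} \text{ is not Bell local for some } N .
\]
Among general even states, the only ones left untreated are those invariant under the local parity. These include all states of distinguishable systems, and for those the question of \cite{CABV} remains open.

In Section \ref{sec:thermal} we answer Problem \ref{prob:thermal} in the negative. A finite system with bounded interactions, and with $N$ disjoint hopping terms of strength $J$ across a cut, is nonlocal throughout a range of high temperatures that extends up to $JN^{1/8}/16$ (Theorem \ref{thm:hot}). For infinite translation invariant systems the violation is unbounded at every temperature, unless the dynamics conserves the parity on each side of the cut (Theorem \ref{thm:kms}).

\medbreak
The paper is arranged as follows. Section \ref{sec:background} fixes the terminology. Section \ref{sec:tensors} treats antisymmetric tensors and involves no quantum theory. The Bell inequality is constructed in Section \ref{sec:game}, where we also discuss the exponent in \eqref{eq:main}. Sections \ref{sec:powers} and \ref{sec:thermal} contain the applications to tensor powers and to thermal states.

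\section{Fermionic systems, bonds and Bell functionals}\label{sec:background}

We write $[N]=\{1,\dots,N\}$.

\subsection{Fermionic systems}
Let $I$ be an ordered set which is either finite of even cardinality or countably infinite. We denote by $\cF(I)$ the C*-algebra generated by anticommuting self-adjoint unitaries $\gamma_p$, $p\in I$. If $|I|=2r$, then $\cF(I)$ is the full matrix algebra of $r$ fermionic modes. If $I$ is infinite, it is the CAR algebra. In both cases it is simple. For $S=\{p_1<\dots<p_n\}$, the monomial
\[
\Gamma_S=i^{n(n-1)/2}\gamma_{p_1}\cdots\gamma_{p_n}
\]
is a self-adjoint unitary, and the monomials span a dense subspace. The tracial state $\tr$ vanishes on $\Gamma_S$ for $S\ne\emptyset$. Densities are taken with respect to $\tr$.

Let $\theta$ be the automorphism with $\theta(\gamma_p)=-\gamma_p$ for all $p$. An element $x$ is \emph{even} if $\theta(x)=x$ and \emph{odd} if $\theta(x)=-x$. A state $\omega$ is \emph{even} if $\omega\circ\theta=\omega$.

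Throughout, $I=I_A\sqcup I_B$ is divided between Alice and Bob, each part being even or infinite. Odd elements of $\cF(I_A)$ anticommute with odd elements of $\cF(I_B)$, while even elements of either algebra commute with the other algebra. The \emph{local parity} $\theta_A$ is the automorphism that changes the sign of $\gamma_p$ for $p\in I_A$ only.

Suppose that $I$ is finite. A \emph{product state} is one whose density is the product of an even density in $\cF(I_A)$ and an even density in $\cF(I_B)$. An even state is \emph{separable} if it is a convex combination of product states, and \emph{entangled} otherwise. The \emph{tensor power} $\omega^{\otimes N}$ of an even state lives on $N$ disjoint copies of $I$, with Alice holding all copies of $I_A$. Its density is the product of the $N$ commuting copies of the density of $\omega$. Tensor powers of separable states are separable.

\begin{definition}\label{def:bonds}
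A \emph{system of $N$ bonds} consists of odd self-adjoint unitaries $u_1,\dots,u_N\in\cF(I_A)$ and $v_1,\dots,v_N\in\cF(I_B)$ such that $u_ju_l=-u_lu_j$ and $v_jv_l=-v_lv_j$ for $j\ne l$. We put $s_j=iu_jv_j$. The \emph{strength} of the system in a state $\omega$ is $\frac1N\sum_j\omega(s_j)$.
\end{definition}

The $s_j$ are commuting self-adjoint unitaries. For $S\subseteq[N]$, let $u_S$, $v_S$ and $s_S$ be the corresponding products in increasing order. If $|S|=2k$, then interlacing the factors of $u_Sv_S$ takes $k(2k-1)$ transpositions, so
\begin{equation}\label{eq:interlace}
u_Sv_S=(-1)^k\prod_{j\in S}u_jv_j=s_S .
\end{equation}

We define the \emph{odd correlation} $\ep(\omega)$ to be the supremum of the strengths $\omega(iuv)$ of single bonds. It is nonnegative, because $v$ may be replaced by $-v$.

\begin{proposition}\label{prop:odd}
An even state $\omega$ satisfies $\ep(\omega)=0$ if and only if $\omega\circ\theta_A=\omega$.
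\end{proposition}

\begin{proof}
Invariance under $\theta_A$ means that $\omega(\Gamma_S\Gamma_{S'})=0$ whenever $S\subseteq I_A$ has odd size and $S'\subseteq I_B$ is finite. If $|S'|$ is even, this holds because $\omega$ is even. If $|S'|$ is odd, then $(\Gamma_S,\pm\Gamma_{S'})$ are bonds, so it holds when $\ep(\omega)=0$. The converse follows from $\theta_A(iuv)=-iuv$.
\end{proof}

\subsection{Bell functionals}
A \emph{measurement} of Alice is a finite family of positive even elements of $\cF(I_A)$ with sum $1$, and similarly for Bob. Finitely many measurements $(E^x_a)_a$ and $(F^y_b)_b$, indexed by questions $x$ and $y$, determine a \emph{correlation of $\omega$},
\[
p(a,b\,|\,x,y)=\omega(E^x_aF^y_b).
\]
A correlation is \emph{deterministic} if the answers are functions $a(x)$ and $b(y)$ of the respective questions. The state $\omega$ is \emph{Bell local} if each of its correlations is a convex combination of deterministic ones. Separable states are Bell local.

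A \emph{Bell functional} is a real linear functional $G$ on correlations with given finite sets of questions and answers. Its \emph{classical bound} $\|G\|_c$ is the maximum of $|G(p)|$ over deterministic $p$. We let $V(\omega)$ be the least $C\in[0,\infty]$ such that
\[
|G(p)|\le C\|G\|_c
\]
for all Bell functionals $G$ and all correlations $p$ of $\omega$. If $\omega$ is Bell local, then $V(\omega)\le1$.

\begin{example}[The noisy bond]\label{ex:bond}
Let each party hold one mode, let $u$ and $v$ be generators of the two algebras, and let $\omega_\ep$ have density $1+\ep\,iuv$, where $0<\ep\le1$. This state is entangled, since it is not invariant under $\theta_A$. However, it agrees with $\tr$ on every product of even elements of the two algebras. So no local measurements on one copy can tell it from the maximally mixed state.
\end{example}

\section{Random contractions of antisymmetric tensors}\label{sec:tensors}

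Let $\Omega$ be a finite set with the uniform probability measure. All norms and inner products in this section are those of $L^2(\Omega^r)$ for the appropriate $r$. Let $\cH_n$ be the space of real functions on $\Omega^{2n}$ that change sign under every transposition of two variables, with $\cH_0=\bR$. For $T\in\cH_n$ and a pair $z\in\Omega^2$, we write $T_z=T(z,\cdot\,)\in\cH_{n-1}$.

\subsection{Contraction with a function}
The first lemma is a form of Yang's bound on the two-particle density matrix of a fermionic state \cite{Yang}. We include the short proof, which follows the method of Sasaki \cite{Sas}.

\begin{lemma}\label{lem:yang}
If $n\ge1$, $T\in\cH_n$ and $W\in\cH_{n-1}$, then
\[
\bE_z|\langle T_z,W\rangle|\le\frac{\|T\|\,\|W\|}{\sqrt{2n-1}} .
\]
\end{lemma}

\begin{proof}
Choose $A:\Omega^2\to\{\pm1\}$ so that the left side equals $\langle T,F\rangle$, where $F=A\otimes W$. Then $\|F\|=\|W\|$, which settles the case $n=1$.

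Let $n\ge2$, and let $Q$ be the orthogonal projection onto the functions that are antisymmetric in the variables $2,\dots,2n$. Write $U_q$ for the operator that exchanges the variables $2$ and $q$. Since $F$ is already antisymmetric in the variables $3,\dots,2n$,
\[
QF=\frac1{2n-1}\Big(F-\sum_{q=3}^{2n}U_qF\Big),
\]
and $\langle F,U_qF\rangle$ does not depend on $q\ge3$. With $y=(x_4,\dots,x_{2n})$, we have
\begin{align*}
\langle F,U_3F\rangle&=\bE\,A(x_1,x_2)W(x_3,y)A(x_1,x_3)W(x_2,y)\\
&=\bE_{x_1,y}\big(\bE_xA(x_1,x)W(x,y)\big)^2\ge0 .
\end{align*}
Hence $\|QF\|^2=\langle F,QF\rangle\le\|W\|^2/(2n-1)$. Finally $QT=T$, so $\langle T,F\rangle=\langle T,QF\rangle\le\|T\|\,\|QF\|$.
\end{proof}

\subsection{Contraction with signed samples}
Fix $m\ge1$. For a list of pairs $\mathbf z=(z_1,\dots,z_m)\in(\Omega^2)^m$ and signs $a\in\{\pm1\}^m$, define
\[
D_{\mathbf z,a}T=\frac1m\sum_{i=1}^ma_iT_{z_i}.
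\]
This operator maps $\cH_n$ to $\cH_{n-1}$ for each $n\ge1$. Any two such operators commute, because exchanging two pairs of variables is an even permutation. If $\mathbf z$ and $\eta\in\{\pm1\}^m$ are independent and uniformly distributed, then
\begin{equation}\label{eq:variance}
\bE\|D_{\mathbf z,\eta}T\|\le\big(\bE\|D_{\mathbf z,\eta}T\|^2\big)^{1/2}=\frac{\|T\|}{\sqrt m}.
\end{equation}
The next lemma compares the best choice of signs with a random choice.

\begin{lemma}\label{lem:step}
Let $n\ge1$, and let $\cT$ be a nonempty finite subset of $\cH_n$. For $\mathbf z$ and $\eta$ as above,
\[
\bE\max_{T\in\cT}\max_a\|D_{\mathbf z,a}T\|\le\frac{\max_{T\in\cT}\|T\|}{\sqrt{2n-1}}+2\,\bE\max_{T\in\cT}\|D_{\mathbf z,\eta}T\| .
\]
\end{lemma}

\begin{proof}
Let $f$ range over the functions $f(z)=\langle T_z,W\rangle$, where $T\in\cT$ and $W$ is in the unit ball of $\cH_{n-1}$. The left side equals
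\[
\bE\sup_f\frac1m\sum_i|f(z_i)|\le\sup_f\bE|f|+\bE\sup_f\frac1m\sum_i\big(|f(z_i)|-\bE|f|\big).
\]
Lemma \ref{lem:yang} bounds the first term on the right. For the second, let $\mathbf z'$ be an independent copy of $\mathbf z$. By Jensen's inequality, and because $z_i$ and $z_i'$ may be exchanged, that term is at most
\[
\bE\sup_f\frac1m\sum_i\eta_i\big(|f(z_i)|-|f(z_i')|\big)\le2\,\bE\sup_f\frac1m\sum_i\eta_i|f(z_i)| .
\]
The absolute values can now be removed by the contraction principle \cite[Section 4.2]{LT}. Indeed, for bounded real families $(c_f)$ and $(t_f)$,
\begin{align*}
\sup_f(c_f+|t_f|)+\sup_f(c_f-|t_f|)&\le\sup_{f,f'}\big(c_f+c_{f'}+|t_f-t_{f'}|\big)\\
&=\sup_f(c_f+t_f)+\sup_f(c_f-t_f),
\end{align*}
and we apply this to one index $i$ at a time, with $\mathbf z$ and the other signs fixed. To finish, note that
\[
\sup_f\frac1m\sum_i\eta_if(z_i)=\max_{T\in\cT}\|D_{\mathbf z,\eta}T\| . \qedhere
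\]
\end{proof}

In the following theorem, each sign is allowed to depend on all of the samples.

\begin{theorem}\label{thm:sampling}
Let $T\in\cH_k$, and let $\mathbf z^1,\dots,\mathbf z^k$ be independent and uniformly distributed in $(\Omega^2)^m$. Then, with the convention $(-1)!!=1$,
\[
\bE\max_{a^1,\dots,a^k}\big|D_{\mathbf z^k,a^k}\cdots D_{\mathbf z^1,a^1}T\big|\le\|T\|\sum_{r=0}^k\binom kr\frac{(2/\sqrt m)^{k-r}}{\sqrt{(2r-1)!!}} .
\]
For $m=4k$, the right side is at most $(4e/k)^{k/2}\|T\|$.
\end{theorem}

\begin{proof}
For $j,n\ge0$, let $\Phi(j,n)$ be the least nonnegative constant such that
\[
\bE\max_{a^1,\dots,a^j}\big\|D_{\mathbf z^j,a^j}\cdots D_{\mathbf z^1,a^1}T\big\|\le\Phi(j,n)\|T\|\quad\text{for all }T\in\cH_{j+n}.
\]
Thus $\Phi(0,n)\le1$. We claim that for $j\ge1$,
\begin{equation}\label{eq:recursion}
\Phi(j,n)\le\frac{\Phi(j-1,n+1)}{\sqrt{2n+1}}+\frac2{\sqrt m}\,\Phi(j-1,n).
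\end{equation}

Let $T\in\cH_{j+n}$. Condition on $\mathbf z^1,\dots,\mathbf z^{j-1}$, and apply Lemma \ref{lem:step} to the sample $\mathbf z^j$ and the set
\[
\cT=\big\{D_{\mathbf z^{j-1},a^{j-1}}\cdots D_{\mathbf z^1,a^1}T:a^1,\dots,a^{j-1}\in\{\pm1\}^m\big\}\subseteq\cH_{n+1}.
\]
After averaging over $\mathbf z^1,\dots,\mathbf z^{j-1}$, the first term in the lemma is at most $\Phi(j-1,n+1)\|T\|/\sqrt{2n+1}$. Since the contractions commute, the second term becomes
\[
2\,\bE\max_{a^1,\dots,a^{j-1}}\big\|D_{\mathbf z^{j-1},a^{j-1}}\cdots D_{\mathbf z^1,a^1}\widetilde T\big\|,\qquad\widetilde T=D_{\mathbf z^j,\eta}T .
\]
The tensor $\widetilde T$ lies in $\cH_{j-1+n}$ and is independent of $\mathbf z^1,\dots,\mathbf z^{j-1}$. So this term is at most $2\Phi(j-1,n)\,\bE\|\widetilde T\|$, and \eqref{eq:variance} gives \eqref{eq:recursion}.

By induction on $j$ and Pascal's rule, \eqref{eq:recursion} implies
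\[
\Phi(j,n)\le\sum_{r=0}^j\binom jr\Big(\frac2{\sqrt m}\Big)^{j-r}\ \prod_{l=n}^{n+r-1}\frac1{\sqrt{2l+1}} .
\]
The case $j=k$, $n=0$ is the first assertion. For the second, we use $(2r-1)!!\ge r!\ge k^re^{-k}$. When $m=4k$, the sum is then at most
\[
e^{k/2}\sum_{r=0}^k\binom krk^{-(k-r)/2}k^{-r/2}=(4e/k)^{k/2}. \qedhere
\]
\end{proof}

\section{The pairing game and a criterion for nonlocality}\label{sec:game}

\subsection{The game and its classical bound}
For a word $w\in[N]^{2k}$ with distinct letters, let $\sgn(w)$ be the sign of the permutation that sorts it. If a letter is repeated, put $\sgn(w)=0$.

\begin{definition}\label{def:game}
Let $k\ge1$, $m=4k$ and $N=16k^2$. The \emph{pairing game} of order $k$ is played as follows.
\begin{enumerate}
\item The referee draws $km$ pairs $z^l_i\in[N]^2$, for $l\in[k]$ and $i\in[m]$, independently and uniformly. Alice receives all of them, and answers with a sign $a^l_i$ for each.
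\item The referee draws $i_1,\dots,i_k\in[m]$ independently and uniformly, and forms the word $w=(z^1_{i_1},\dots,z^k_{i_k})\in[N]^{2k}$. Bob receives the set $S$ of letters of $w$, and answers with a sign $b$.
\item The payoff is $\sgn(w)\,b\,a^1_{i_1}\cdots a^k_{i_k}$.
\end{enumerate}
The expected payoff is a Bell functional, which we denote by $G_k$.
\end{definition}

Parities of random pairs also appear in the hidden matching game of Buhrman, Regev, Scarpa and de Wolf \cite{BRSW}. Here the difficulty for classical players comes from the factor $\sgn(w)$.

\begin{proposition}\label{prop:classical}
For every $k\ge1$, we have $\|G_k\|_c\le(4e/k)^{k/2}$.
\end{proposition}

\begin{proof}
Let Bob answer according to a function $b(S)$. Put $T(w)=\sgn(w)\,b(S)$, where $S$ is the set of letters of $w$. With $\Omega=[N]$, we have $T\in\cH_k$ and $\|T\|\le1$. Given Alice's question and answer, the average of the payoff over $i_1,\dots,i_k$ is exactly $D_{\mathbf z^k,a^k}\cdots D_{\mathbf z^1,a^1}T$. Now apply Theorem \ref{thm:sampling}.
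\end{proof}

\subsection{A strategy from a system of bonds}
We need a lower bound for moments of order $2k$ in terms of first moments. It comes from the standard estimate for the zeros of Krawtchouk polynomials.

\begin{lemma}\label{lem:moments}
Let $N=16k^2$, and let $s_1,\dots,s_N$ be random signs with an arbitrary joint distribution. Suppose that $\ep=\frac1N\sum_j\bE s_j$ satisfies $\ep^2\ge2/k$. Then
\[
\binom N{2k}^{-1}\sum_{|S|=2k}\bE\,s_S\ge(\ep^2/2)^k .
\]
\end{lemma}

\begin{proof}
Put $X=\sum_js_j$ and $P_r=r!\sum_{|S|=r}s_S$. Since $s_j^2=1$, we have $P_0=1$, $P_1=X$ and
\[
P_{r+1}=XP_r-r(N-r+1)P_{r-1}.
\]
Therefore $P_{2k}=\det(X-M)$, where $M$ is the symmetric tridiagonal $2k\times2k$ matrix with zero diagonal and with off-diagonal entries $\sqrt{r(N-r+1)}$, $1\le r<2k$. This is an even polynomial in $X$. Its zeros are real, with modulus at most $\|M\|\le2\sqrt{2kN}$.

Let $t=X/N$ and $\delta=8k/N=1/(2k)$. It follows that
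\[
\binom N{2k}^{-1}\sum_{|S|=2k}s_S=\kappa\prod_{l=1}^k(t^2-t_l^2),
\]
where $0\le t_l^2\le\delta$ and $\kappa=N^{2k}(N-2k)!/N!\ge1$. If $t^2\ge\delta$, the product is at least $(t^2-\delta)^k$. Otherwise each factor has modulus at most $\delta$. In both cases,
\[
\prod_{l=1}^k(t^2-t_l^2)\ge\max(t^2-\delta,0)^k-\delta^k .
\]
The right side is a convex function of $t$, and $\bE t=\ep$. As $\delta\le\ep^2/4$, Jensen's inequality shows that the expectation of the product is at least
\[
(\ep^2-\delta)^k-\delta^k\ge\frac{3^k-1}{4^k}\,\ep^{2k}\ge(\ep^2/2)^k . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:quantum}
Suppose that a system of $N=16k^2$ bonds has strength $\ep$ in a state $\omega$, where $\ep^2\ge2/k$. Then $\omega$ has a correlation $p$ with $G_k(p)\ge(\ep^2/8)^k$.
\end{proposition}

\begin{proof}
Call a pair $z^l_i=(x,y)$ \emph{isolated} if $x\ne y$ and neither letter occurs elsewhere in Alice's question. The observables $iu_xu_y$ of the isolated pairs are commuting even self-adjoint unitaries. Alice measures them and reports the outcomes. For each remaining pair she reports an independent fair coin. If $|S|=2k$, Bob measures the even self-adjoint unitary $(-i)^kv_S$. Otherwise he answers $1$.

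Let $E$ be the event that all $k$ pairs chosen by the referee are isolated. Outside $E$, the payoff contains a fair coin as a factor, and has mean zero. On $E$, the product of Alice's $k$ relevant observables is
\[
i^ku_{w_1}\cdots u_{w_{2k}}=\sgn(w)\,i^ku_S .
\]
By \eqref{eq:interlace}, the expected payoff is then $\omega(u_Sv_S)=\omega(s_S)$. The event $E$ is invariant under relabelling the letters, so conditionally on $E$ the set $S$ is uniform among the subsets of size $2k$. Thus
\[
G_k(p)=\bP(E)\binom N{2k}^{-1}\sum_{|S|=2k}\omega(s_S).
\]

To estimate $\bP(E)$, first reveal the letters of the pairs that were not chosen, and then the $2k$ letters of $w$ in turn. The event $E$ occurs if each letter of $w$ is new when it is revealed. Fewer than $2km=N/2$ letters have been seen at that point, so $\bP(E)\ge4^{-k}$. The result follows from Lemma \ref{lem:moments}, applied to the joint distribution of the commuting observables $s_j$ in the state $\omega$.
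\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Suppose that a system of $N$ bonds has strength $\ep$ in a state $\omega$. If $\lambda=\ep N^{1/8}/8>1$, then
\[
V(\omega)\ge\lambda^{2\sqrt N/5}.
\]
Consequently, if $\omega$ is Bell local, then $\sum_{j=1}^N\omega(iu_jv_j)\le8N^{7/8}$ for every system of $N$ bonds.
\end{theorem}

\begin{proof}
Since $\ep\le1$, we have $N>8^8$. Hence $k=\lfloor\sqrt N/4\rfloor$ satisfies $k\ge\sqrt N/5$, and
\[
\ep^2=\frac{64\lambda^2}{N^{1/4}}\ge\frac{64\lambda^2}{\sqrt{5k}}\ge\frac2k .
\]
Keep the $16k^2$ bonds for which $\omega(s_j)$ is largest. Their strength is at least $\ep$. By Propositions \ref{prop:classical} and \ref{prop:quantum},
\[
V(\omega)\ge\Big(\frac{\ep^2\sqrt k}{16\sqrt e}\Big)^k\ge\Big(\frac{4\lambda^2}{\sqrt{5e}}\Big)^k\ge\lambda^{2k}\ge\lambda^{2\sqrt N/5},
\]
where we used $5e<16$.
\end{proof}

The \emph{cross covariance matrix} of $\omega$ is the real matrix with entries $C_{pq}=\omega(i\gamma_p\gamma_q)$, for $p\in I_A$ and $q\in I_B$.

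\begin{corollary}\label{cor:singular}
Let $\omega$ be a Bell local state of a finite system, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of its cross covariance matrix. Then $\sigma_N\le8N^{-1/8}$ for every $N$.
\end{corollary}

\begin{proof}
Let $(\xi_j)$ and $(\zeta_j)$ be real orthonormal left and right singular vectors. The elements $u_j=\sum_p\xi_j(p)\gamma_p$ and $v_j=\sum_q\zeta_j(q)\gamma_q$ form a system of bonds with $\omega(s_j)=\sigma_j$. So $N\sigma_N\le\sigma_1+\dots+\sigma_N\le8N^{7/8}$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} has a version for ordinary tensor products. Let $A_1,\dots,A_N$ and $B_1,\dots,B_N$ be two families of anticommuting self-adjoint unitaries. Put $u_j=A_j\otimes1$, $v_j=1\otimes B_j$ and $s_j=A_j\otimes B_j$. The $s_j$ commute and $u_Sv_S=s_S$, so the proof applies as it stands. Hence every Bell local state satisfies $\sum_j\omega(A_j\otimes B_j)\le8N^{7/8}$.
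\end{remark}

\subsection{On the exponent $7/8$}
We do not know the best exponent in Theorem \ref{thm:main}. The following example shows that it is at least $1/2$.

\begin{example}
Let $N=2n$ with $n$ odd, and let $u_1,\dots,u_N$ and $v_1,\dots,v_N$ be the generators of the two algebras. Let $\omega_0$ be the state with density
\[
\rho_0=\prod_{j=1}^n(1+s_{2j-1}s_{2j})=\prod_{j=1}^n\big(1-(iu_{2j-1}u_{2j})(iv_{2j-1}v_{2j})\big).
\]
This is a nonnegative function of commuting even local observables, so $\omega_0$ is separable. In $\omega_0$, the observable $X=\sum_js_j$ is distributed as twice a sum of $n$ independent fair signs. In particular, it never takes the value $0$.

Let $\omega$ have density $(1+\operatorname{sign}X)\rho_0$. Since $\theta_A(s_j)=-s_j$, we have $\omega_0=\frac12(\omega+\omega\circ\theta_A)$. Thus $\omega$ has the same correlations as $\omega_0$, and is Bell local. On the other hand, $\omega_0(X^2)=2N$ and $\omega_0(X^4)\le3(2N)^2$, so H\"older's inequality gives
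\[
\sum_{j=1}^N\omega(iu_jv_j)=\omega_0(|X|)\ge\frac{\omega_0(X^2)^{3/2}}{\omega_0(X^4)^{1/2}}\ge\sqrt{2N/3}.
\]
\end{example}

\section{Tensor powers and Gaussian states}\label{sec:powers}

In this section $I_A$ and $I_B$ are finite and nonempty.

\begin{theorem}\label{thm:powers}
Let $\omega$ be an even state with $\omega\circ\theta_A\ne\omega$, and let $\ep=\ep(\omega)$. Then $\ep>0$, and for every $N>(8/\ep)^8$,
\[
V(\omega^{\otimes N})\ge\big(\ep N^{1/8}/8\big)^{2\sqrt N/5}>1 .
\]
In particular, $V(\omega^{\otimes N})\to\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:odd}, $\ep>0$. By compactness, there is a bond $(u,v)$ of strength $\ep$. Let $(u_j,v_j)$ be this bond in the $j$th copy. Odd elements of different copies anticommute, so we obtain a system of $N$ bonds of strength $\ep$ in $\omega^{\otimes N}$. Theorem \ref{thm:main} applies.
\end{proof}

The states excluded by the hypothesis lie in a proper affine subspace of the even states. So the theorem covers an open dense set, which contains states arbitrarily close to the maximally mixed one.

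Recall that an even state is \emph{Gaussian} if it obeys Wick's rule: for distinct indices, $\omega(\gamma_{p_1}\cdots\gamma_{p_{2n}})$ is the Pfaffian of the antisymmetric matrix with entries $\omega(\gamma_{p_j}\gamma_{p_l})$, $j\ne l$. We can now settle the Gaussian case of Problem \ref{prob:copies}.

\begin{corollary}\label{cor:gaussian}
For a Gaussian state $\omega$, the following are equivalent:
\begin{enumerate}
\item $\omega$ is entangled.
\item The cross covariance matrix of $\omega$ is nonzero.
\item $V(\omega^{\otimes N})\to\infty$.
\item Some tensor power of $\omega$ is not Bell local.
\end{enumerate}
\end{corollary}

\begin{proof}
If the cross covariance matrix vanishes, then the matrices in Wick's rule are block diagonal. Their Pfaffians factor, and $\omega$ is the product of its restrictions. So (1) implies (2). If (2) holds, then $\omega\circ\theta_A\ne\omega$, and Theorem \ref{thm:powers} gives (3). Clearly (3) implies (4). Finally, (4) implies (1) because tensor powers of separable states are Bell local.
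\end{proof}

\begin{remark}
In Corollary \ref{cor:gaussian} one may take $u=\gamma_p$ and $v=\pm\gamma_q$. Bob's observable $(-i)^kv_S$ is a product of $k$ commuting observables $-iv_xv_y$, which he can measure separately. Both parties then use only Gaussian unitaries and measurements of occupation numbers.
\end{remark}

When one party holds a single mode, the Gaussian assumption is unnecessary.

\begin{corollary}
If $|I_A|=2$, then an even state is entangled if and only if some tensor power of it is not Bell local.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:powers}, it is enough to show that an even state invariant under $\theta_A$ is separable. The even part of $\cF(I_A)$ is spanned by two complementary projections $P_0$ and $P_1$. So the density of such a state is $P_0\rho_0+P_1\rho_1$, with $\rho_0$ and $\rho_1$ positive even elements of $\cF(I_B)$.
\end{proof}

The number of copies must grow at least linearly in $1/\ep$.

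\begin{example}
Let $\omega_\ep$ be the noisy bond of Example \ref{ex:bond}. Then $\omega_\ep^{\otimes N}$ has the same correlations as its average under $\theta_A$, whose density is
\[
\sum_{|S|\text{ even}}\ep^{|S|}s_S=\Big(1-\sideset{}{'}\sum_S\ep^{|S|}\Big)+\sideset{}{'}\sum_S\ep^{|S|}(1+s_S).
\]
The primed sums run over the nonempty sets of even size. By \eqref{eq:interlace}, each such $s_S$ is a product $PQ$ of even self-adjoint unitaries of the two parties, and
\[
1+PQ=\tfrac12(1+P)(1+Q)+\tfrac12(1-P)(1-Q).
\]
So the averaged state is separable when $(1+\ep)^N\le2$. Thus $\omega_\ep^{\otimes N}$ is Bell local for $N\le(\log2)/\ep$, and it is not Bell local for $N>(8/\ep)^8$.
\end{example}

\section{Thermal states}\label{sec:thermal}

We turn to Problem \ref{prob:thermal}. Only one copy of the state is used in this section. The bonds of a thermal state are not independent, but Theorem \ref{thm:main} does not require them to be.

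\subsection{Finite systems at high temperature}
Let $I$ be finite, and let $H=\sum_Sh_S\Gamma_S$, where the $h_S$ are real and $S$ runs over the nonempty sets of even size. We say that $H$ has \emph{local norm at most $g$} if
\[
\sum_{S\ni p}|h_S|\le g\quad\text{for all }p\in I .
\]
For a bounded interaction of finite range on a lattice, $g$ can be chosen independently of the volume. Fix $\beta>0$, and let $\omega_H$ be the Gibbs state, with density $e^{-\beta H}/\tr e^{-\beta H}$. The next lemma is the first order of the high temperature expansion, with an error that is uniform in $|I|$.

\begin{lemma}\label{lem:expansion}
If $H$ has local norm at most $g$ and $|S|=2$, then
\[
|\omega_H(\Gamma_S)+\beta h_S|\le4\beta^2g^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be a Hamiltonian with Gibbs density $\rho$. For self-adjoint $x$ and $y$, put
\[
f(t)=\tr(\rho^tx\rho^{1-t}y),\qquad\Cov_K(x,y)=\int_0^1f(t)\,dt-\omega_K(x)\omega_K(y).
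\]
This is a positive semidefinite form, and $\Cov_K(x,x)\le\|x\|^2$ by H\"older's inequality. Hence $|\Cov_K(x,y)|\le\|x\|\,\|y\|$. By Duhamel's formula, the derivative of $\omega_{K+\mu y}(x)$ at $\mu=0$ is $-\beta\Cov_K(x,y)$.

For the moment, let $S$ be any nonempty set of even size, and fix $p\in S$. Put
\[
H_p=\sum_{S'\ni p}h_{S'}\Gamma_{S'},\qquad K_\mu=H-(1-\mu)H_p\quad(0\le\mu\le1).
\]
Then $\|H_p\|\le g$, and each $K_\mu$ has local norm at most $g$. The unitary $\gamma_p$ commutes with $K_0$ and anticommutes with $\Gamma_S$. So $\omega_{K_0}(\Gamma_S)=0$, and
\begin{equation}\label{eq:duhamel}
\omega_H(\Gamma_S)=-\beta\int_0^1\Cov_{K_\mu}(\Gamma_S,H_p)\,d\mu .
\end{equation}
In particular, for every Hamiltonian $K$ of local norm at most $g$ and every nonempty $S$ of even size,
\begin{equation}\label{eq:first}
|\omega_K(\Gamma_S)|\le\beta g .
\end{equation}

Now let $|S|=2$, and take $K=K_\mu$, $x=\Gamma_S$ and $y=H_p$. For $S'\ne S$, the product $\Gamma_S\Gamma_{S'}$ is a unimodular multiple of a nontrivial even monomial. Since $f(1)=\omega_K(xy)$, \eqref{eq:first} gives
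\[
|f(1)-h_S|\le\beta g^2\quad\text{and}\quad|\omega_K(x)\omega_K(y)|\le\beta g^2 .
\]
Only the terms of $K$ that meet $S$ can fail to commute with $x$, so $\|[K,x]\|\le4g$. Therefore
\[
|f'(t)|=\beta\,\big|\tr(\rho^t[K,x]\rho^{1-t}y)\big|\le4\beta g^2,
\]
and $|\int_0^1f(t)\,dt-f(1)|\le2\beta g^2$. Together these estimates show that $|\Cov_{K_\mu}(\Gamma_S,H_p)-h_S|\le4\beta g^2$. Substituting this in \eqref{eq:duhamel} completes the proof.
\end{proof}

\begin{theorem}\label{thm:hot}
Let $H$ have local norm at most $g$. Suppose that there are $N$ disjoint sets $S_j=\{p_j,q_j\}$, with $p_j\in I_A$ and $q_j\in I_B$, such that $|h_{S_j}|\ge J>0$. If
\[
\frac{16}{JN^{1/8}}<\beta\le\frac J{8g^2},
\]
then
\[
V(\omega_H)\ge\big(\beta JN^{1/8}/16\big)^{2\sqrt N/5}>1 .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:expansion}, $|\omega_H(\Gamma_{S_j})|\ge\beta J-4\beta^2g^2\ge\beta J/2$. With suitable signs, $u_j=\gamma_{p_j}$ and $v_j=\pm\gamma_{q_j}$ form a system of bonds of strength at least $\beta J/2$. Apply Theorem \ref{thm:main}.
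\end{proof}

No symmetry of $H$ is assumed, so disordered systems are included. For each fixed $\beta\le J/(8g^2)$, however small, the Gibbs state is nonlocal as soon as the cut is crossed by enough hopping terms.

\subsection{Infinite systems at every temperature}
Let $I=\bZ^\nu\times[2r]$, so that there are $r$ modes at each site. Let $I_A=L\times[2r]$, where $L$ is a nonempty proper subset of $\bZ^\nu$ that is invariant under some nonzero translation. We write $\sigma$ for the corresponding automorphism of $\cF(I)$. The main example is a coordinate half space in dimension $\nu\ge2$.

\begin{proposition}\label{prop:invariant}
If a state $\omega$ is invariant under $\sigma$ but not under $\theta_A$, then $V(\omega)=\infty$.
\end{proposition}

\begin{proof}
We first recall why $\omega$ is even. If $x$ is an odd monomial, then for $q$ large the translates $\sigma^{qj}(x)$ have disjoint supports, so they anticommute. The average of $n$ of them has norm $n^{-1/2}$ and expectation $\omega(x)$. Thus $\omega(x)=0$.

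By the proof of Proposition \ref{prop:odd}, there is a bond $(u,v)$ of strength $\ep>0$ in which $u$ and $\pm v$ are monomials. For $q$ large, the elements $u_j=\sigma^{qj}(u)$ and $v_j=\sigma^{qj}(v)$, $1\le j\le N$, form a system of $N$ bonds of strength $\ep$, for every $N$. Now let $N\to\infty$ in Theorem \ref{thm:main}.
\end{proof}

To apply this to equilibrium states, we use the following standard facts \cite[Section 5.3.1]{BR}. A KMS state at inverse temperature $0<\beta<\infty$ extends to a faithful normal KMS state on the von Neumann algebra of its GNS representation. By Takesaki's theorem, the extended dynamics is the modular group of that state, with time rescaled by $-\beta$. For a simple C*-algebra the GNS representation is faithful, so the state and $\beta$ determine the dynamics.

\begin{theorem}\label{thm:kms}
Let $(\tau_t)$ be a strongly continuous one-parameter group of automorphisms of $\cF(I)$ such that $\tau_t\theta_A\ne\theta_A\tau_t$ for some $t$. Let $0<\beta<\infty$. Then every $\sigma$-invariant $(\tau,\beta)$-KMS state $\omega$ satisfies $V(\omega)=\infty$.
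\end{theorem}

\begin{proof}
The state $\omega\circ\theta_A$ is a KMS state at inverse temperature $\beta$ for the group $\theta_A\tau_t\theta_A$. This group differs from $\tau$ and $\cF(I)$ is simple, so $\omega\circ\theta_A\ne\omega$. Proposition \ref{prop:invariant} applies.
\end{proof}

\begin{example}[The Hubbard model]
Let $\nu\ge2$, and consider the formal Hamiltonian
\[
H=-t_0\sum_{|x-y|=1}\ \sum_{s=\uparrow,\downarrow}c_{x,s}^*c_{y,s}+U\sum_xn_{x,\uparrow}n_{x,\downarrow}-\mu\sum_{x,s}n_{x,s},
\]
where $c_{x,s}$ are the annihilation operators, $n_{x,s}=c_{x,s}^*c_{x,s}$, and $t_0\ne0$. Let $L=\{x:x_1\le0\}$. If $x\in L$ has a neighbour $y\notin L$, then $[H,c_{x,s}]$ is the sum of $t_0c_{y,s}$ and an element that changes sign under $\theta_A$. Since $c_{x,s}$ changes sign and $c_{y,s}$ does not, the dynamics does not commute with $\theta_A$.

By Theorem \ref{thm:kms}, every translation invariant equilibrium state has unbounded Bell violations between $L$ and its complement. This holds for all real $U$ and $\mu$, and for all $0<\beta<\infty$. Each of the Bell tests involves only finitely many sites.
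\end{example}

\end{document}
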